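\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\def\<{\langle}
\def\>{\rangle}
\def\DD{{\mathcal D}}
\def\EE{{\mathcal E}}
\def\HH{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\UU{{\mathcal U}}
\def\bbC{\mathbb{C}}
\def\bbD{\mathbb{D}}
\def\bbT{\mathbb{T}}
\def\bbH{\mathbb{H}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\title[Numerical ranges of $C_0(N)$ contractions: a short proof]{Numerical ranges of $C_0(N)$ contractions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benhida, Gorkin and Timotin proved that the closed numerical range of a $C_0(N)$ contraction is cut out by the closed numerical ranges of its unitary $N$-dilations. We give a short proof, which consists of solving one linear equation and evaluating one quadratic form. It applies to every contraction, and so also yields the intersection theorems of Bercovici--Timotin and Choi--Li.
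\end{abstract}

\maketitle

\section{Introduction}

Let $\HH\ne\{0\}$ be a complex Hilbert space and $\LL(\HH)$ the algebra of bounded operators on it. To $T\in\LL(\HH)$ one associates its numerical range
\[
W(T)=\{\<Tx,x\>:x\in\HH,\ \|x\|=1\}.
\]
An operator $U\in\LL(\HH\oplus\EE)$ is a \emph{dilation} of $T$ if $P_\HH U|\HH=T$, and an \emph{$N$-dilation} if moreover $\dim\EE=N$. Since $W(T)\subset W(U)$, each unitary dilation of a contraction $T$ gives an outer bound for $W(T)$. The question is how many dilations are needed to recover $\overline{W(T)}$ from these bounds.

Choi and Li \cite{CL}, settling a problem of Halmos, showed that the unitary dilations to $\HH\oplus\HH$ are enough. When both defect indices of $T$ equal $N<\infty$, one can ask for more, namely
\begin{equation}\label{eq:goal}
\overline{W(T)}=\bigcap\{\overline{W(U)}:U\text{ is a unitary $N$-dilation of $T$}\}.
\end{equation}
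For matrices this is due to Gau and Wu \cite{GW} when $N=1$, and to Gau, Li and Wu \cite{GLW} in general. Benhida, Gorkin and Timotin \cite{BGT} proved it for contractions of class $C_0(N)$, in a stronger form: every open half-plane containing $\overline{W(T)}$ contains one of the sets $\overline{W(U)}$. They start from the theorem of \cite{GLW} and pass to the limit twice, through infinite Blaschke--Potapov products and a Frostman-type theorem.

The simplest earlier proof known to us is that of Bercovici and Timotin \cite[Section~2]{BT}, who also removed the $C_0(N)$ hypothesis, as conjectured in \cite{BGT}. They choose a unimodular $\zeta$ on a line that misses $\overline{W(T)}$, and construct an $N$-dilation having $\zeta$ as an eigenvalue of multiplicity $N$. The construction is an induction on rank-one extensions of a partial isometry and uses the Fredholm index. They then locate the rest of the spectrum, using the fact that outside $\sigma(T)$ it consists of isolated eigenvalues, together with a dimension count. Dey and Mukherjee \cite{DM} adapt this method to higher rank numerical ranges.

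We keep from \cite{BT} the idea of prescribing a large eigenspace at such a point $\zeta$, and replace both steps of the argument. The dilation is obtained at once, by solving the eigenvalue equation. Its spectrum does not have to be located: the eigenspace and $\HH$ together span the whole space, so the quadratic form of $U-\zeta I$ takes exactly the same values as that of $T-\zeta I$. No induction, Fredholm theory, spectral theorem or approximation is involved, and the finite-dimensional case is not assumed.

Section~\ref{se:prelim} recalls the textbook facts that we use. The whole proof consists of Lemma~\ref{le:eigenspace} and Theorem~\ref{th:main}; the $C_0(N)$ theorem is Corollary~\ref{co:C0N}. In Section~\ref{se:model} we translate the result into the language of model operators, in which \cite{BGT} also states it. We end with remarks on support lines and on the theorem of Choi and Li.

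\section{Preliminaries}\label{se:prelim}

\subsection{Numerical ranges}

We write $\bbD$ for the open unit disc and $\bbT$ for its boundary. For every $T\in\LL(\HH)$, the compact set $\overline{W(T)}$ is convex and contains $\sigma(T)$; see \cite[Chapter~1]{GR}. If $\|T\|\le1$, it lies in $\overline{\bbD}$.

Following \cite{BGT}, we say that a family of compact subsets of $\bbC$ \emph{wraps} a compact set $A$ if every open half-plane containing $A$ contains a member of the family. A compact convex set is the intersection of the open half-planes containing it. Hence, if $A$ is convex and is contained in every member of a family that wraps it, then $A$ is the intersection of that family.

\subsection{Contractions}

For a contraction $T$, put $D_T=(I-T^*T)^{1/2}$ and $\DD_T=\overline{D_T\HH}$. The \emph{defect indices} of $T$ are $\dim\DD_T$ and $\dim\DD_{T^*}$. The class $C_0(N)$ consists of the contractions whose defect indices both equal $N<\infty$ and for which $T^n\to0$ and $T^{*n}\to0$ strongly.

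The identity $TD_T=D_{T^*}T$ shows that Halmos' matrix
\begin{equation}\label{eq:halmos}
\begin{pmatrix}T&D_{T^*}\\ D_T&-T^*\end{pmatrix}
\end{equation}
is unitary on $\HH\oplus\HH$, and that it maps $\HH\oplus\DD_{T^*}$ onto $\HH\oplus\DD_T$; see \cite{H} and \cite[Chapter~I]{SNF}. If both defect indices equal $N<\infty$, identifying each defect space with $\bbC^N$ therefore gives a unitary dilation of $T$ to $\HH\oplus\bbC^N$.

\section{Unitary dilations with a prescribed eigenvalue}

Fix a contraction $T\in\LL(\HH)$ and any unitary dilation
\[
U=\begin{pmatrix}T&B\\ C&D\end{pmatrix}\in\LL(\HH\oplus\EE).
\]
For each unitary $\Omega\in\LL(\EE)$, the operator
\begin{equation}\label{eq:UOmega}
U_\Omega=U(I\oplus\Omega)=\begin{pmatrix}T&B\Omega\\ C&D\Omega\end{pmatrix}
\end{equation}
is again a unitary dilation of $T$.

\begin{lemma}\label{le:eigenspace}
If $\zeta\in\bbT\setminus\sigma(T)$, then there is a unitary $\Omega\in\LL(\EE)$ such that
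\[
\HH+\ker(U_\Omega-\zeta I)=\HH\oplus\EE.
\]
\end{lemma}

\begin{proof}
For $\xi\in\EE$, the equation $Th+B\xi=\zeta h$ has the unique solution $h_\xi=(\zeta I-T)^{-1}B\xi$. Thus
\begin{equation}\label{eq:Phi}
U(h_\xi\oplus\xi)=\zeta(h_\xi\oplus\Phi\xi),
\qquad\text{where }\Phi=\bar\zeta\big(D+C(\zeta I-T)^{-1}B\big).
\end{equation}
Comparing norms, we see that $\Phi$ is an isometry of $\EE$.

It is also onto. This is automatic if $\dim\EE<\infty$. In general, given $\eta\in\EE$, apply \eqref{eq:Phi} to $U^*$ and $\bar\zeta\notin\sigma(T^*)$ to find $h,\xi$ with $U^*(h\oplus\eta)=\bar\zeta(h\oplus\xi)$. Then $U(h\oplus\xi)=\zeta(h\oplus\eta)$, which forces $h=h_\xi$ and $\eta=\Phi\xi$.

Take $\Omega=\Phi^{-1}$. By \eqref{eq:Phi}, all the vectors $h_\xi\oplus\Phi\xi$ belong to $\ker(U_\Omega-\zeta I)$, and their second components fill $\EE$.
\end{proof}

\section{The main result}\label{se:main}

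\begin{theorem}\label{th:main}
Let $U\in\LL(\HH\oplus\EE)$ be a unitary dilation of $T\in\LL(\HH)$. As $\Omega$ runs over the unitary operators on $\EE$, the sets $\overline{W(U_\Omega)}$ wrap $\overline{W(T)}$. Consequently,
\[
\overline{W(T)}=\bigcap_\Omega\overline{W(U_\Omega)}.
\]
\end{theorem}

\begin{proof}
Let $\bbH=\{z:\ell(z)<c\}$ be an open half-plane containing $\overline{W(T)}$, where $\ell(z)=\operatorname{Re}(\alpha z)$ and $|\alpha|=1$. If $c>1$, then $\overline{\bbD}\subset\bbH$ and any $\Omega$ will do. Otherwise, the maximum $m$ of $\ell$ on $\overline{W(T)}$ satisfies $-1\le m<c\le1$, so we may choose $\zeta\in\bbT$ with $m<\ell(\zeta)<c$. Then $\zeta\notin\overline{W(T)}$, and hence $\zeta\notin\sigma(T)$. Let $\Omega$ be given by Lemma~\ref{le:eigenspace}.

Any unit vector $x\in\HH\oplus\EE$ can be written as $x=h+e$, with $h\in\HH$ and $U_\Omega e=\zeta e$. Since $U_\Omega$ is unitary, $e$ is annihilated both by $U_\Omega-\zeta I$ and by its adjoint. Therefore
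\begin{equation}\label{eq:form}
\<(U_\Omega-\zeta I)x,x\>=\<(U_\Omega-\zeta I)h,h\>=\<(T-\zeta I)h,h\>.
\end{equation}
Applying $\ell$, we obtain
\[
\ell(\<U_\Omega x,x\>)-\ell(\zeta)\le(m-\ell(\zeta))\|h\|^2\le0.
\]
So $\ell\le\ell(\zeta)<c$ on $\overline{W(U_\Omega)}$; that is, $\overline{W(U_\Omega)}\subset\bbH$. The intersection formula follows, because $\overline{W(T)}$ is convex and is contained in every $\overline{W(U_\Omega)}$.
\end{proof}

The next corollary contains the main theorem of \cite{BGT} (Theorem~4.8 there), as well as Conjecture~6.1 of that paper, first proved in \cite{BT}.

\begin{corollary}\label{co:C0N}
Let $T\in\LL(\HH)$ be a contraction of class $C_0(N)$ or, more generally, any contraction with $\dim\DD_T=\dim\DD_{T^*}=N<\infty$. Denote by $\UU$ the set of its unitary dilations to $\HH\oplus\bbC^N$. Then the sets $\overline{W(V)}$, $V\in\UU$, wrap $\overline{W(T)}$, and
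\[
\overline{W(T)}=\bigcap_{V\in\UU}\overline{W(V)}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} to the dilation $U\in\UU$ obtained from \eqref{eq:halmos}. Every $U_\Omega$ belongs to $\UU$, and $W(T)\subset W(V)$ for all $V\in\UU$.
\end{proof}

\begin{remark}
Both ingredients of the proof have classical antecedents. The operator $\zeta\Phi$ in \eqref{eq:Phi} is a value of the transfer function of the unitary matrix $U$. That it is unitary is the familiar boundary property of characteristic functions at regular points of $\bbT$ \cite[Chapter~VI]{SNF}. Identity \eqref{eq:form} is a unitary counterpart of von Neumann's computation \cite{vN}, which extends a semibounded symmetric operator by adjoining an eigenspace of its adjoint to the domain.
\end{remark}

\section{Model operators}\label{se:model}

The result is also stated in \cite{BGT} for an explicit family of dilations of a model operator. We check here that this family has the form \eqref{eq:UOmega}.

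Let $\Theta:\bbD\to\LL(\bbC^N)$ be a nonconstant inner function. Write $H^2=H^2(\bbC^N)$ and $K_\Theta=H^2\ominus\Theta H^2$, and let $S_\Theta f=P_{K_\Theta}(zf)$ for $f\in K_\Theta$. Define $a,b:\bbC^N\to K_\Theta$ by
\[
a\xi=\frac{\Theta-\Theta(0)}{z}\,\xi,\qquad
b\xi=P_{K_\Theta}\xi=(I-\Theta\Theta(0)^*)\xi.
\]
Here $a\xi\in K_\Theta$ because $\<a\xi,\Theta g\>=\<\Theta\xi,z\Theta g\>=\<\xi,zg\>=0$ for all $g\in H^2$. In the notation of \cite{BGT}, $a=\iota D_{\Theta(0)}$ and $b=\iota_*D_{\Theta(0)^*}$, and the family considered there is
\[
U^\Theta_\Omega=\begin{pmatrix}S_\Theta&b\,\Omega\\ a^*&\Theta(0)^*\Omega\end{pmatrix},
\qquad\Omega\in\LL(\bbC^N)\text{ unitary}.
\]
We now recover \cite[Theorem~4.6 and Corollary~4.7]{BGT}.

\begin{corollary}\label{co:model}
The sets $\overline{W(U^\Theta_\Omega)}$ wrap $\overline{W(S_\Theta)}$, and their intersection is $\overline{W(S_\Theta)}$.
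\end{corollary}

\begin{proof}
Since $U^\Theta_\Omega=U^\Theta_I(I\oplus\Omega)$, by Theorem~\ref{th:main} it suffices to show that $U^\Theta_I$ is unitary. We do this as in \cite[Section~5]{BGT}. The orthogonal decompositions
\[
H^2\ominus z\Theta H^2=zK_\Theta\oplus\bbC^N=K_\Theta\oplus\Theta\bbC^N
\]
show that the equation
\begin{equation}\label{eq:model}
zf+\xi=g+\Theta\eta
\end{equation}
defines a unitary operator $f\oplus\xi\mapsto g\oplus\eta$ on $K_\Theta\oplus\bbC^N$. Projecting \eqref{eq:model} onto $K_\Theta$ gives $g=S_\Theta f+b\xi$. Taking its inner product with $\Theta\eta'$, for $\eta'\in\bbC^N$, gives
\[
\<\eta,\eta'\>=\<f,a\eta'\>+\<\xi,\Theta(0)\eta'\>,
\]
so $\eta=a^*f+\Theta(0)^*\xi$. This unitary operator is therefore $U^\Theta_I$.
\end{proof}

\begin{remark}
In the model, the parameter supplied by Lemma~\ref{le:eigenspace} is $\Omega=\zeta\Theta(\zeta)$, where $\Theta(\zeta)$ is the radial limit. Indeed, every $\xi\in\bbC^N$ is the second component of some $f\oplus\xi\in\ker(U^\Theta_\Omega-\zeta I)$. By \eqref{eq:model}, this means that $(z-\zeta)f(z)=(\zeta\Theta(z)-\Omega)\xi$. The left side tends to $0$ as $z\to\zeta$ radially, since $\|f(z)\|\le\|f\|(1-|z|^2)^{-1/2}$.
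\end{remark}

\section{Final remarks}

\noindent{\bf 6.1.\ }
In \cite{BGT}, the term ``wraps'' is reserved for families that depend continuously on a parameter in a compact space. The families in Corollaries~\ref{co:C0N} and~\ref{co:model} are of this kind, although we did not need this. The Hausdorff distance between $\overline{W(V)}$ and $\overline{W(V')}$ is at most $\|V-V'\|$, and the unitary group of $\bbC^N$ is compact. So is $\UU$: it is closed and bounded, and it lies in a finite-dimensional affine space, because the off-diagonal blocks of its members satisfy $BB^*=D_{T^*}^2$ and $C^*C=D_T^2$.

\medskip
\noindent{\bf 6.2.\ }
Suppose $\dim\EE<\infty$, and let $\ell$ and $m$ be as in the proof of Theorem~\ref{th:main}. By that theorem, the continuous function $\Omega\mapsto\sup\ell(W(U_\Omega))$ has infimum $m$, and by compactness the infimum is attained. Thus every support line of $\overline{W(T)}$ also supports some $\overline{W(U_\Omega)}$. This is the remaining assertion of \cite[Theorem~2.4]{BT}.

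\medskip
\noindent{\bf 6.3.\ }
For an arbitrary contraction, Theorem~\ref{th:main} applied to the dilation \eqref{eq:halmos} on $\HH\oplus\HH$ gives the intersection theorem of Choi and Li. They also prove the corresponding statement for closed half-planes \cite[Theorem~2.1]{CL}. When $\dim\EE=\infty$ the compactness argument of 6.2 is unavailable, and we do not claim that refinement.

\end{document}
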